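\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\DeclareMathOperator{\ex}{ex}
\newcommand{\Prob}{\mathbb{P}}

\title{On the Chromatic Threshold of Near $r$-Partite Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $H$ be an $r$-uniform hypergraph. The family of $H$-free hypergraphs has \emph{chromatic threshold zero} if, for each $\epsilon>0$, its $n$-vertex members of minimum degree at least $\epsilon\binom{n}{r-1}$ have chromatic number bounded independently of $n$. Balogh, Butterfield, Hu, Lenz and Mubayi proved that this holds when $H$ is near $r$-partite and satisfies an extendibility condition.

We give a short elementary proof of their theorem. Earlier proofs rest on a density increment or on the weak hypergraph regularity lemma. Ours uses a Ramsey-type induction and a product of probability spaces, and it quotes only the theorem of Erd\H{o}s that dense hypergraphs contain complete partite ones. We also deduce a conjecture of the same five authors on fiber bundle dimension.
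\end{abstract}

\section{Introduction}

A hypergraph is \emph{$r$-uniform} if each of its edges has $r$ vertices. Our hypergraphs are finite, and we identify a hypergraph $G$ with its edge set. We write $V(G)$ for its vertex set, $G[X]$ for the subhypergraph induced by $X\subseteq V(G)$, and $\delta(G)$ for the least number of edges through a vertex. A vertex set is \emph{independent} if it contains no edge, and the \emph{chromatic number} $\chi(G)$ is the least number of independent sets that cover $V(G)$. We call $G$ \emph{$H$-free} if no subhypergraph of $G$, induced or not, is isomorphic to $H$.

\begin{definition}
The \emph{chromatic threshold} of a family $\mathcal{F}$ of $r$-uniform hypergraphs is the infimum of those $c\ge 0$ for which $\chi(G)$ is bounded over all $G\in\mathcal{F}$ with $\delta(G)\ge c\binom{|V(G)|}{r-1}$.
\end{definition}

For graphs, this parameter goes back to Erd\H{o}s and Simonovits~\cite{es73}. Thomassen showed that it equals $1/3$ for triangle-free graphs~\cite{th02} and vanishes when a longer odd cycle is forbidden instead~\cite{th07}. \L{}uczak and Thomass\'e~\cite{lt} extended the second result to all near bipartite graphs, using paired VC-dimension and a density increment. Allen, B\"ottcher, Griffiths, Kohayakawa and Morris~\cite{abgkm} built on that argument to find the threshold for every forbidden graph.

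Balogh, Butterfield, Hu, Lenz and Mubayi~\cite{bbhlm} carried the theorem of \L{}uczak and Thomass\'e over to hypergraphs. Their main tool is a coloring theorem for fiber bundles, also proved by a density increment. Balogh and Lenz~\cite{bl} applied this tool to a wider class of forbidden hypergraphs. Recently, Gishboliner and Wei~\cite{gw} characterized the hypergraphs $H$ for which the $H$-free hypergraphs have threshold zero. Their result contains the main theorem of~\cite{bbhlm}, and its proof applies the hypergraph version of the Frieze--Kannan regularity lemma to auxiliary hypergraphs on tuples of vertices. Our aim is to prove the main theorem of~\cite{bbhlm} with neither a density increment nor regularity.

A little more terminology will be needed.

\begin{definition}
A vertex set is \emph{strongly independent} if it meets every edge at most once. A hypergraph is \emph{$r$-partite} if its vertices can be split into $r$ strongly independent sets. A \emph{matching} is a collection of pairwise disjoint edges $E_1,\dots,E_d$, and a \emph{transversal} of it is a tuple $(x_1,\dots,x_d)\in E_1\times\dots\times E_d$. The \emph{density} of an $n$-vertex $r$-uniform hypergraph $G$ is $|G|/\binom nr$. We write $\ex(n,H)$ for the largest number of edges in such a $G$ that is $H$-free, and $\pi(H)=\lim_{n\to\infty}\ex(n,H)/\binom nr$ for the \emph{Tur\'an density} of $H$.
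\end{definition}

\section{Results}

Throughout, $r\ge2$. The definitions in this section come from~\cite{bbhlm}.

\begin{definition}
Let $H$ be $r$-uniform and not $r$-partite. It is \emph{near $r$-partite} if $V(H)$ has a partition $V_1,\dots,V_r$ such that the edges inside $V_1$ form a matching and every other edge has one vertex in each $V_i$. A partition of this kind with $H[V_1]$ smallest is a \emph{near $r$-partition}.

Put $Y=V_2\cup\dots\cup V_r$, and let $H|_Y$ be the hypergraph on $Y$ whose edges are the nonempty sets $E\cap Y$ with $E\in H$. It is $(r-1)$-uniform and $(r-1)$-partite. Say that $x\in V_1$ \emph{extends} a connected component $C$ of $H|_Y$ if $e\cup\{x\}\in H$ for some edge $e$ of $C$. A set $X\subseteq V_1$ is \emph{partite-extendible} to $Y$ if it can be split into $r$ strongly independent parts, possibly empty, so that no component of $H|_Y$ is extended by vertices from two different parts.
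\end{definition}

Isolated vertices always count as components. The following is the main theorem of Balogh, Butterfield, Hu, Lenz and Mubayi.

\begin{theorem}[{\cite[Theorem 1]{bbhlm}}]\label{main}
Suppose that $V_1,\dots,V_r$ is a near $r$-partition of an $r$-uniform hypergraph $H$, and that each component of $H[V_1]$ is partite-extendible to $V_2\cup\dots\cup V_r$. Then the family of $H$-free hypergraphs has chromatic threshold zero.
\end{theorem}

Our proof does not use fiber bundles, but it quickly yields their coloring theorem as well.

\begin{definition}
An \emph{$(r,q)$-uniform fiber bundle} $(B,\gamma,F)$ consists of an $r$-uniform hypergraph $B$, a finite set $F$, and a $q$-uniform hypergraph $\gamma(v)$ on $F$ for each $v\in V(B)$. For a $q$-uniform hypergraph $H$, let $\dim_H(B,\gamma,F)$ be the largest size $d$ of a matching in $B$ such that $\gamma(x_1)\cap\dots\cap\gamma(x_d)$ contains a copy of $H$ for every transversal $(x_1,\dots,x_d)$.
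\end{definition}

\begin{theorem}\label{bundle}
Given $r\ge2$, $q,d\ge1$, $0<\epsilon<1$ and a $q$-uniform hypergraph $H$ with at least one edge, there are constants $K_1,K_2$ with the following property. If an $(r,q)$-uniform fiber bundle $(B,\gamma,F)$ has $|F|\ge K_1$ and $\dim_H(B,\gamma,F)<d$, and every $\gamma(v)$ has density at least $\pi(H)+\epsilon$, then $\chi(B)\le K_2$.
\end{theorem}

The case $\pi(H)=0$ is \cite[Theorem 8]{bbhlm}, and the general case is \cite[Conjecture 9]{bbhlm}.

Section~\ref{sec:tool} states our one tool, Theorem~\ref{key}. We derive Theorem~\ref{main} from it in Section~\ref{sec:embed} and prove it in Section~\ref{sec:key}, which completes the proof of Theorem~\ref{main}. Section~\ref{sec:bundle} deduces Theorem~\ref{bundle}, and Section~\ref{sec:open} discusses the bounds.

\section{Matchings and Their Transversals}\label{sec:tool}

The plan, as in~\cite{lt,bbhlm}, is to find a matching all of whose transversals have large common neighborhoods. For the sake of an induction, we let arbitrary events play the role of the neighborhoods.

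\begin{theorem}\label{key}
For all $r\ge2$, $d\ge1$ and $0<\epsilon\le1$ there is an integer $K=K(r,d,\epsilon)\ge2$ with the following property. Let $B$ be an $r$-uniform hypergraph with $\chi(B)>K$, and let $A_v$, for $v\in V(B)$, be events of probability at least $\epsilon$ in a finite probability space $\Omega$. Then $B$ has a matching $E_1,\dots,E_d$ such that
\[
\Prob(A_{x_1}\cap\dots\cap A_{x_d})\ge 1/K\qquad\text{for all } x_1\in E_1,\ \dots,\ x_d\in E_d .
\]
\end{theorem}

The statement is essentially that of \cite[Theorem 8]{bbhlm} together with the remark after it, and for graphs it goes back to \cite[Theorem 5]{lt}. Our contribution is the proof.

The argument in~\cite{bbhlm} grows the matching greedily. When it gets stuck after $m$ edges, it trims the $r^m$ intersections until they are disjoint and uses them to refine partitions of both $V(B)$ and the ground set, in such a way that a density increases. Two observations let us avoid all of this. First, only boundedly many of the events can be pairwise nearly disjoint. By a Ramsey-type lemma, this alone gives an edge $E$ and a set $U$ of large chromatic number such that $A_u\cap A_v$ is large for all $u\in U$ and $v\in E$. Second, for each $u\in U$ the $r$ events $A_u\cap A_v$ can be merged into a single event in $\Omega^r$. Finding the other $d-1$ edges is then an instance of the same theorem.

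\section{Embedding near $r$-partite hypergraphs}\label{sec:embed}

The embedding below follows \cite[Section 4]{bbhlm}, except that we do not need to partition the host hypergraph first. It uses a classical fact, which is trivial when $q=1$.

\begin{theorem}[Erd\H{o}s~\cite{erdos64}]\label{erdos}
Let $q,h\ge1$ and $\alpha>0$. Every $q$-uniform hypergraph with density at least $\alpha$ and sufficiently many vertices contains the complete $q$-partite $q$-uniform hypergraph with $h$ vertices in each part.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $h=|V(H)|$ and $Y=V_2\cup\dots\cup V_r$, and let $D_1,\dots,D_d$ be the components of $H[V_1]$. Each $D_i$ is a single vertex or a single edge, so its strongly independent subsets have at most one element. The hypothesis therefore says that
\begin{equation}\label{one}
\text{each component of $H|_Y$ is extended by at most one vertex of each $D_i$.}
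\end{equation}

Fix $0<\epsilon\le1$ and let $K=K(r,d,\epsilon)$. In a set of $n$ vertices, any $h$ vertices meet only an $O(1/n)$ fraction of the $(r-1)$-sets. So by Theorem~\ref{erdos} there is an $n_0$ such that every $(r-1)$-uniform hypergraph with more than $n_0$ vertices and density at least $1/K$ contains a copy of $H|_Y$ avoiding any prescribed set of at most $h$ vertices.

Let $G$ be an $n$-vertex $r$-uniform hypergraph with $\delta(G)\ge\epsilon\binom n{r-1}$ and $\chi(G)>\max\{K,n_0\}$; in particular, $n>n_0$. It suffices to embed $H$ in $G$. Give $\Omega=\binom{V(G)}{r-1}$ the uniform measure, and let
\[
A_v=\{e\in\Omega: e\cup\{v\}\in G\}.
\]
Then $\Prob(A_v)\ge\epsilon$ for all $v$, so Theorem~\ref{key} provides a matching $E_1,\dots,E_d$ in $G$. Map each $D_i$ injectively into $E_i$. This embeds $H[V_1]$.

Now take the components $C$ of $H|_Y$ one at a time. For each $i$, let $x_i\in E_i$ be the image of the vertex of $D_i$ that extends $C$, which is unique by~\eqref{one}. If there is no such vertex, choose $x_i\in E_i$ arbitrarily. The $(r-1)$-uniform hypergraph $A_{x_1}\cap\dots\cap A_{x_d}$ has density at least $1/K$, so we can embed $C$ in it while avoiding all vertices used so far.

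The resulting map is injective. An edge of $H$ not inside $V_1$ has the form $e\cup\{x\}$, where $e$ is an edge of some component $C$ and $x$ lies in some $D_i$. Then $x$ is mapped to the vertex $x_i$ chosen for $C$, and $e$ is mapped to a member of $A_{x_i}$. Hence $e\cup\{x\}$ is mapped to an edge of $G$.
\end{proof}

\section{Finding the matching}\label{sec:key}

We need one lemma. For $r=2$ and $\Gamma=B$ it is a familiar way to bound the chromatic number of graphs with no large clique and no large induced matching, a result of Wagon~\cite{wagon}. The induction behind it is that of Erd\H{o}s and Szekeres~\cite{esz}. What matters here is that $\Gamma$ need not be related to $B$ at all.

\begin{lemma}\label{ramsey}
Let $k\ge2$ and $s\ge1$ be integers. Let $B$ be an $r$-uniform hypergraph with $\chi(B)>k(r+2)^s$, and let $\Gamma$ be a graph on $V(B)$ with no clique of size $s$. Then there are an edge $E\in B$ and a set $U\subseteq V(B)\setminus E$ such that $\chi(B[U])>k$ and $\Gamma$ has no edge between $E$ and $U$.
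\end{lemma}

\begin{proof}[Proof of Theorem~\ref{key}]
We use induction on $d$, for all $\epsilon$ at once. Let $s=\lceil2/\epsilon\rceil$. If $d=1$, take $K=s$ and any edge of $B$. For $d\ge2$, put
\[
k=K(r,d-1,s^{-2r})\qquad\text{and}\qquad K=k(r+2)^s .
\]

Join distinct $u,v\in V(B)$ in a graph $\Gamma$ when $\Prob(A_u\cap A_v)<s^{-2}$. This graph has no clique of size $s$, since the union of the corresponding events would have probability at least $s\epsilon-\binom s2s^{-2}>1$. Lemma~\ref{ramsey} gives an edge $E_d=\{v_1,\dots,v_r\}$ and a set $U$ disjoint from it such that $\chi(B[U])>k$ and $\Prob(A_u\cap A_{v_j})\ge s^{-2}$ for all $u\in U$ and all $j$.

For $u\in U$, the event
\[
A'_u=(A_u\cap A_{v_1})\times\dots\times(A_u\cap A_{v_r})
\]
has probability at least $s^{-2r}$ in the product space $\Omega^r$. By induction, $B[U]$ has a matching $E_1,\dots,E_{d-1}$ such that every transversal $(x_1,\dots,x_{d-1})$ satisfies
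\[
\frac1k\le\Prob(A'_{x_1}\cap\dots\cap A'_{x_{d-1}})
=\prod_{j=1}^r\Prob(A_{x_1}\cap\dots\cap A_{x_{d-1}}\cap A_{v_j}).
\]
No factor exceeds $1$, so each is at least $1/k\ge1/K$. Thus $E_1,\dots,E_d$ is the required matching.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{ramsey}]
We use induction on $s$. The case $s=1$ is vacuous, as $\Gamma$ would have no vertices. Let $s\ge2$, take any edge $E\in B$, and let $U$ consist of the vertices outside $E$ with no $\Gamma$-neighbor in $E$. Then $V(B)$ is covered by $r+2$ sets: $E$, $U$, and the neighborhoods $N_\Gamma(v)$ for $v\in E$. These can be colored with separate palettes, so one of them induces a subhypergraph of $B$ with chromatic number greater than $k(r+2)^{s-1}$.

That set is not $E$, since $\chi(B[E])=2\le k$. If it is $U$, we are done. If it is $N_\Gamma(v)$, then it contains no clique of $\Gamma$ of size $s-1$, and we apply the induction hypothesis to the restrictions of $B$ and $\Gamma$ to $N_\Gamma(v)$.
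\end{proof}

\section{Coloring fiber bundles of bounded dimension}\label{sec:bundle}

To handle positive Tur\'an density, we let the points of $\Omega$ be potential copies of $H$ rather than potential edges. (The same change of ground set also reduces Theorem~\ref{bundle} to the case $q=1$ of \cite[Theorem 8]{bbhlm}.) The first step is the standard supersaturation argument of Erd\H{o}s and Simonovits~\cite{es83}.

\begin{proof}[Proof of Theorem~\ref{bundle}]
Choose $m\ge|V(H)|$ with $\ex(m,H)\le(\pi(H)+\epsilon/2)\binom mq$, and set $K_1=m$. Let $\Omega$ be the set of injections $V(H)\to F$ with the uniform measure, and let $A_v$ consist of those that embed $H$ in $\gamma(v)$.

We may sample from $\Omega$ by choosing a uniform $m$-set $M\subseteq F$ and then a uniform injection $V(H)\to M$. Let $p$ be the probability that $\gamma(v)[M]$ contains $H$. The expected density of $\gamma(v)[M]$ equals the density of $\gamma(v)$, so $\pi(H)+\epsilon\le p+\pi(H)+\epsilon/2$. There are at most $m!$ injections $V(H)\to M$, and hence
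\[
\Prob(A_v)\ge \frac{p}{m!}\ge\epsilon',\qquad\text{where }\epsilon'=\frac{\epsilon}{2\cdot m!}.
\]

Set $K_2=K(r,d,\epsilon')$. If $\chi(B)>K_2$, then Theorem~\ref{key} gives a matching of size $d$ such that $A_{x_1}\cap\dots\cap A_{x_d}$ is nonempty for every transversal. Any member of this set embeds $H$ in $\gamma(x_1)\cap\dots\cap\gamma(x_d)$. Thus $\dim_H(B,\gamma,F)\ge d$, a contradiction.
\end{proof}

\section{Open Problems}\label{sec:open}

For fixed $r$ and $d$, the recursion in Section~\ref{sec:key} bounds $\log K(r,d,\epsilon)$ by a polynomial in $1/\epsilon$. The proof in~\cite{bbhlm} gives a bound of the same form. The degree of its polynomial is linear in $d$, while ours is exponential in $d$, so the shorter proof does not improve the constants in general. We do not know whether an exponential dependence on $1/\epsilon$ is needed.

\begin{question}
For fixed $r$ and $d$, does Theorem~\ref{key} hold with $K$ polynomial in $1/\epsilon$?
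\end{question}

The characterization in~\cite{gw} allows the components of $H[V_1]$ to be hypertrees, a case we have not treated. It would be interesting to have an equally short proof in that generality.

\end{document}
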